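\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}
\title{Evaluation of Bounded-Depth Read-Once Formulas within a Polylogarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\section{Introduction}

In Stochastic Boolean Function Evaluation (SBFE), we must find the value of a known Boolean function $f$ at a hidden point $x$. The bits of $x$ are independent, with $\Pr[x_i=1]=p_i$, and testing $x_i$ costs $c_i$. Tests may be chosen adaptively, and the aim is to spend as little as possible in expectation.

In this paper we study the SBFE problem for read-once formulas, also known as and-or trees or series-parallel systems. This case dates from the 1970s and remains a prominent open problem of the area~\cite{survey04,survey25,diwan}. It is solved exactly at depth two, that is, for read-once DNF and CNF formulas~\cite{boros,greiner}. Happach et al.~\cite{happach} ask whether a sublinear approximation factor is possible for read-once formulas, even with unit costs. We know of no published sublinear guarantee for any fixed depth greater than two.

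We give a \emph{polylogarithmic} approximation for every fixed depth, with arbitrary costs and probabilities. The algorithm is randomized, is always correct, and runs in quasi-polynomial time. For depth $d$, its expected cost is within a factor of $(\log n)^{O(d)}$ of that of the optimal adaptive strategy, and it runs in time $n^{O(d\log n)}$.

The result also covers formulas of unbounded depth, because $d$ can be replaced by the Strahler number $s$ of the formula. This number is at most $d$ and at most $\log_2 n$, and it equals $1$ for a read-once decision list of any length. The factor is $n^{o(1)}$ whenever $s=o(\log n/\log\log n)$. More generally, for any $2\le K\le n$ we achieve the factor $K(\log n)^{O(s)}$ in time $n^{O(s\log n/\log K)}$. We do not obtain a nontrivial bound for formulas of very large Strahler number, such as complete binary trees.

Previous techniques do not give such a bound. Allen et al.~\cite{allen} approximated the SBFE problem for classes of monotone DNF formulas by comparing with the expected certificate cost. They also showed that the optimal cost can exceed this benchmark by a factor $\Omega(n^{1-\epsilon})$, already for read-once DNF. The algorithm of Deshpande et al.~\cite{dhk} has a factor logarithmic in the DNF and CNF sizes of $f$, and for a read-once formula these sizes can be exponential. Depth-first strategies can be far from optimal~\cite{greiner}, and so can non-adaptive ones~\cite{gaps}.

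The difficulty is at the AND gates. A good strategy interleaves its work on the children, so as to give up early when one of them is going to fail. We do not try to describe the best interleaving. We first design an expensive procedure for the gate. We then put a cheap \emph{filter} in front of it, which predicts whether it will succeed by testing variables of high influence. A filter can waste its effort on inputs that look promising at first and are abandoned later. So we remove those inputs from the prediction target, smooth the target with a little noise, and start again. Smoothing keeps the total influence small in every round, which prevents the losses of the rounds from multiplying. An inequality of Schramm--Steif type shows that the removed inputs were of little use to \emph{any} cheap strategy.

Several ingredients come from earlier work. Searching separately for 0- and 1-certificates is due to Kaplan et al.~\cite{kaplan} and was developed in~\cite{allen}. Blanc, Lange and Tan~\cite{blt} test by influence per unit cost to evaluate functions with small error, and smoothed influences were used for decision tree learning in~\cite{bglt}. Both rely on the inequality of O'Donnell et al.~\cite{osss}. Our Lemma~\ref{lem:ss} follows the argument of Schramm and Steif~\cite{ss}; see Gross~\cite{gross} for a related statement. Our prices play the role of the grades of Dumitriu et al.~\cite{golf}, the repeated removal resembles peeling for densest subgraph~\cite{bkv}, and the final doubling argument is standard (cf.~\cite{im}).

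\section{Stochastic Evaluation of Read-Once Formulas}

An instance consists of a read-once formula $f$ on $n\ge4$ variables, probabilities $0<p_i<1$, and costs $c_i\ge 0$. A strategy tests variables one at a time until the results determine $f(x)$. We write $\OPT$ for the least expected cost of a strategy. The expected cost of a randomized strategy is taken over both $x$ and its coins. As in~\cite{allen}, running time means the time needed to choose the next test. We assume that a coin of given rational bias can be flipped in one step, and we omit factors polynomial in the bit length of the input.

Testing the variables in order of increasing cost is an $n$-approximation for every function~\cite{kaplan}. We call this the naive algorithm. Table~\ref{tab} compares our results with earlier ones.

\begin{table}
\centering
\caption{The SBFE problem for read-once formulas}
\label{tab}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
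\toprule
formulas & factor & time & source\\
\midrule
depth 2 & exact & polynomial & \cite{boros,greiner}\\
all & $n$ & polynomial & \cite{kaplan}\\
all, unit costs & 8, against non-adaptive & polynomial & \cite{happach}\\
\midrule
fixed depth, or fixed $s$ & $(\log n)^{O(1)}$ & $n^{O(\log n)}$ & \S\ref{sec:main}\\
$s=o(\log n/\log\log n)$ & $n^{o(1)}$ & $n^{O(\log^2 n)}$ & \S\ref{sec:main}\\
any $s$, $2\le K\le n$ & $K(\log n)^{O(s)}$ & $n^{O(s\log n/\log K)}$ & \S\ref{sec:main}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Definitions}

A \emph{read-once formula} is a rooted tree whose leaves are literals on distinct variables. Its internal nodes are $\wedge$ and $\vee$ gates, each with at least two children. By complementing variables we may assume that no literal is negated. We identify a node $v$ with the subformula below it, and write $|v|\le 2n$ for the number of nodes of this subformula. Test results \emph{certify} $v$ if they force $v=1$.

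The \emph{Strahler number} of a leaf is $0$. Suppose the largest Strahler number among the children of a gate is $h$. The gate has Strahler number $h$ if exactly one child attains $h$, and $h+1$ otherwise. The Strahler number of a formula is that of its root. It does not increase when we fix variables and simplify, and it does not change when we exchange $\wedge$ and $\vee$.

Let $v$ be a gate with Strahler number $h$. The nodes of $v$ with Strahler number $h$ form a path starting at $v$. List the children of the path nodes that are not themselves on the path, from the top down, as $v_1,\dots,v_r$. We call them the \emph{items} of $v$. Their Strahler numbers are less than $h$. An item is an \emph{$\wedge$-item} or an \emph{$\vee$-item} according to the gate above it, except that $v_r$ is always an $\vee$-item. The value of $v$ is given by the following \emph{scan} of the values of its items, in order:
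\begin{quote}
Return 0 at an $\wedge$-item of value 0. Return 1 at an $\vee$-item of value 1. Otherwise pass to the next item, and return 0 if there is none.
\end{quote}
So $v$ is certified exactly when some $\vee$-item and all the $\wedge$-items before it are certified.

\subsection{Noise and influences}

Inner products and norms are taken under the product distribution of $x$. We use the orthonormal product basis $\{\chi_S\}$ of this distribution, with coefficients $\widehat\psi(S)$; see~\cite[Ch.~8]{odonnell}. The \emph{influence} of $x_i$ on a real function $\psi$ is
\[
\Inf_i(\psi)=\E[\mathrm{Var}_{x_i}\psi]=\sum_{S\ni i}\widehat\psi(S)^2 .
\]
For a partial assignment $b$, we write $\psi_b$ for the restriction of $\psi$ to the variables that $b$ leaves free.

Fix $0<\eta<1$. One \emph{step of noise} redraws each coordinate from its distribution with probability $\eta$, independently. An \emph{$a$-step copy} of $x$ is the result of $a$ such steps, and has the same distribution as $x$. Let $T\varphi(x)$ be the expectation of $\varphi$ at a 1-step copy of $x$. The operator $T$ is self-adjoint, preserves means and order, and multiplies $\widehat\varphi(S)$ by $(1-\eta)^{|S|}$.

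We call $\psi$ \emph{smooth} if $\psi=T\varphi$ for some $\varphi$ with values in $[0,1]$. A restriction of a smooth function is smooth, as one sees by averaging over the noise on the fixed variables. Since $j(1-\eta)^{2j}\le1/\eta$ and $\E\varphi^2\le\E\varphi$, every smooth $\psi$ satisfies
\begin{equation}\label{eq:total}
\sum_i\Inf_i(\psi)\le \E\psi/\eta .
\end{equation}

\begin{lemma}\label{lem:ss}
Let $\psi$ be smooth. Consider a deterministic decision tree that tests $x_i$ with probability $\rho_i$, and let $\tau$ be the leaf it reaches. For every integer $k\ge1$,
\[
\bigl\|\E[\psi\mid\tau]-\E\psi\bigr\|_2\le\Bigl(k\sum_i\rho_i\Inf_i(\psi)\Bigr)^{1/2}+e^{-\eta k}.
\]
\end{lemma}

\begin{proof}
Let $H$ be the part of $\psi$ of degree exactly $j\ge1$, and let $R$ be the set of variables tested on the way to $\tau$. The restriction $H_\tau$ has constant term $\E[H\mid\tau]$. For $|S|=j$ and $S\cap R=\emptyset$, its coefficient on $S$ is $\widehat H(S)$. By Parseval's identity,
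\[
\E[H\mid\tau]^2\le\E[H^2\mid\tau]-\sum_{S\cap R=\emptyset}\widehat H(S)^2 .
\]
The expectation of the right side is $\sum_S\widehat H(S)^2\Pr[S\cap R\neq\emptyset]\le\sum_i\rho_i\Inf_i(H)$. Add up the degrees $j=1,\dots,k$ using the triangle and Cauchy--Schwarz inequalities. The part of $\psi$ of degree above $k$ has norm at most $e^{-\eta k}$.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose a procedure consists of steps that each cost at most $B$. Suppose that at the start of every step, given the past, its expected remaining cost is at most $B$. Then for every integer $L\ge1$, its total cost exceeds $3LB$ with probability at most $2^{-L}$.
\end{lemma}

\begin{proof}
Group the steps into epochs, closing an epoch as soon as its cost exceeds $2B$. An epoch costs at most $3B$. By Markov's inequality it is closed with conditional probability at most $1/2$. A total above $3LB$ requires $L$ closed epochs.
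\end{proof}

\section{Searching for a certificate at a given price}\label{sec:search}

Until Section~\ref{sec:main}, we consider a formula with at most $n$ variables and Strahler number at most $s$, where $s\ge1$, and we assume that \emph{all costs lie in $[1,n]$}. Fix $2\le K\le n$ and set
\[
L=\lceil3\log_2n\rceil,\quad \delta=2^{-L},\quad \theta=\frac1{12L},\quad \eta=\frac1{160Ls(100L)^s},\quad k=\frac L\eta .
\]
For $0\le h\le s$, set
\[
\alpha_h=(1000L^4)^h\frac K\eta,\quad \epsilon_h=\frac{(100L)^{h-s}}{40},\quad \kappa_h=29^h\cdot144L^2k,\quad a_h=4L(s-h).
\]
Then $\alpha_s\kappa_s=K(\log n)^{O(s)}$. We assume $200\kappa_s\le n$, since otherwise the naive algorithm already has the factor we want. Let $\mu^*$ be the least power of two that is at least $80\kappa_sn$. A \emph{price} is one of the numbers $1,2,4,\dots,\mu^*$. As $\mu^*\le n^2$, there are at most $L$ prices. Note also that $L\ge6$ and $\delta|v|\le1$.

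We use two kinds of procedure. The first kind models a competitor, and the second is what we construct.

A \emph{probe} for a node $v$ tests variables of $v$ adaptively, possibly using private coins, and then accepts or rejects. It may accept only if its results certify $v$. We write $G$ for the event that it accepts on input $x$, and $C$ for its expected cost.

A \emph{searcher} for $v$ is a randomized procedure that tests variables of $v$, together with a \emph{mark} $M(x)\in\{0,1\}$. The mark is a function of the whole input and of the searcher's coins. Whenever $M(x)=1$, the searcher must certify $v$ when run on $x$. It may also do so when $M(x)=0$. Its \emph{weight} is $w=\Pr[M(x)=1]$. Different searchers use independent coins. A searcher ignores what was learned before it started, and we charge it for repeated tests.

We want the following properties of a searcher for $v$ at price $\mu$.
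\begin{description}
\item[(A) with parameter $\alpha$.] Its cost is always at most $\alpha\mu$, and its expected cost is at most $\alpha\mu(w+\delta|v|)$.
\item[(B) with parameters $\epsilon,\kappa,a$.] For every probe for $v$ and every $0\le a'\le a$, if $y$ is an $a'$-step copy of $x$, then
\[
\Pr[G,\ M(y)=0]\le\epsilon\min\{\Pr[G],\,1-w\}+\kappa\bigl(C/\mu+\delta|v|\bigr).
\]
\end{description}
Roughly, (A) says that the searcher pays $\alpha\mu$ per unit of weight. Property (B) says that it captures nearly everything a probe can find at a price well below $\mu$, even after a little noise. The bound $\epsilon\Pr[G]$ is for rare successes. The bound $\epsilon(1-w)$ is for conjunctions of many subformulas that rarely fail.

\begin{proposition}\label{prop}
For every $h\le s$, every node $v$ with Strahler number at most $h$, and every price $\mu$, there is a searcher satisfying (A) with $\alpha_h$ and (B) with $\epsilon_h,\kappa_h,a_h$.
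\end{proposition}

We prove this by induction on $h$. The requirements only get weaker as $h$ grows, so it suffices to treat nodes with Strahler number exactly $h$.

Suppose $v$ is the leaf $x_i$. If $c_i\le\mu p_i$, the searcher tests $x_i$ and its mark is $x_i$. Then (A) holds, and
\[
\Pr[G,\ y_i=0]\le a_0\eta(1-p_i)\Pr[G]=\epsilon_0(1-w)\Pr[G].
\]
If $c_i>\mu p_i$, the searcher does nothing and its mark is 0. A probe tests $x_i$ with probability $C/c_i$, so $\Pr[G]\le p_iC/c_i\le C/\mu$. In both cases (B) holds.

The inductive step takes up the next section. It uses estimates of certain probabilities and influences. For now we assume that these are fixed in advance and have the stated accuracy. We show how to compute them in Section~\ref{sec:time}.

\section{Constructing the searcher for a gate}

\subsection{Scanning the items}

Fix a price $\mu$ and a gate $v$ with Strahler number $h$ and items $v_1,\dots,v_r$. Write $\alpha,\epsilon,\kappa$ for $\alpha_{h-1},\epsilon_{h-1},\kappa_{h-1}$. By induction, $v_i$ has a searcher $A_{i,\nu}$ at each price $\nu$, with mark $M_{i,\nu}$ and weight $w_{i,\nu}$. Let $q_{i,\nu}=1-w_{i,\nu}$. We drop the index $\nu$ when $\nu=\mu$.

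Throughout this subsection, fix a probe $\sigma$ for $v$, and let $y$ be an $a$-step copy of $x$ with $a\le a_{h-1}$. Let $C_i$ be the expected cost that $\sigma$ spends on $v_i$. Put
\[
\Delta_\nu=\kappa(C/\nu+\delta|v|),\qquad \Delta=\Delta_\mu .
\]
Since $|v|\ge3$, we have $\Delta\ge3\delta$.

Suppose we fix the bits of $x$ and $y$ outside $v_i$, and the coins of the searchers of the other items. Then $\sigma$ becomes a probe for $v_i$, under any acceptance rule that depends only on its run and requires $v_i$ to be certified. So we may apply (B) to each item, and we may do so conditionally on any event that concerns only the other items. The additive terms $\kappa(C_i/\nu+\delta|v_i|)$ sum to at most $\Delta_\nu$. This is where we use the fact that the formula is read-once.

We first show that $\sigma$ cannot concentrate the errors of many items on one rare event.

\begin{lemma}\label{lem:flips}
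Let $I$ be a set of items, let $\nu$ be a price, and let $N=\sum_{i\in I}q_{i,\nu}$. Let $Z$ be the number of $i\in I$ such that $\sigma$ certifies $v_i$ and $M_{i,\nu}(y)=0$. For every event $G'$ determined by the run of $\sigma$,
\[
\E[Z\,1_{G'}]\le2\epsilon(N+L)\Pr[G']+4\Delta_\nu .
\]
\end{lemma}

\begin{proof}
For a partial assignment $b$ to the variables of $v_i$, let
\[
\lambda_i(b)=\Pr[M_{i,\nu}(y)=0\mid x\text{ extends }b]
\]
if $b$ certifies $v_i$, and let $\lambda_i(b)=0$ otherwise. Let $b_i$ record the results of $\sigma$ on $v_i$. Given the run of $\sigma$, the expectation of $Z$ is $\sum_{i\in I}\lambda_i(b_i)$. We split $\lambda_i$ into $\max\{\lambda_i-\epsilon,0\}$ and $\min\{\lambda_i,\epsilon\}$.

Apply (B) to the probe that accepts when $\lambda_i(b_i)>\epsilon$. This gives
\[
\E\max\{\lambda_i(b_i)-\epsilon,0\}\le\kappa(C_i/\nu+\delta|v_i|).
\]
So the first parts contribute at most $\Delta_\nu$ in total.

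For the second parts, consider all adaptive ways of continuing to test $v_i$ from $b$ and stopping at some $b'$. Let $V_i(b)$ be the largest possible expectation of
\[
\min\{\lambda_i(b'),\epsilon\}-(\kappa/\nu)\cdot(\text{cost of the further tests}).
\]
Then $\min\{\lambda_i(b),\epsilon\}\le V_i(b)\le\epsilon$. By (B), the empty assignment has $V_i(\emptyset)\le\epsilon q_{i,\nu}+\kappa\delta|v_i|$. By the definition of $V_i$, a test of cost $c$ raises its expectation by at most $\kappa c/\nu$. Such a test therefore multiplies the expectation of $1+V_i/\epsilon$ by at most $e^{\kappa c/(\epsilon\nu)}$. Hence, if $c(\sigma)$ denotes the cost incurred so far,
\[
\exp\Bigl(-\frac{\kappa\,c(\sigma)}{\epsilon\nu}\Bigr)\prod_{i\in I}\Bigl(1+\frac{V_i(b_i)}\epsilon\Bigr)
\]
is a nonnegative supermartingale along the run of $\sigma$. It starts at no more than $\exp(N+\kappa\delta|v|/\epsilon)$.

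We apply Markov's inequality, and use $\ln(1+t)\ge t/2$ for $0\le t\le1$. Except with probability $\delta$, the run ends with
\[
\sum_{i\in I}V_i(b_i)\le2\epsilon(N+L)+2\kappa\bigl(c(\sigma)/\nu+\delta|v|\bigr).
\]
On $G'$ this contributes at most $2\epsilon(N+L)\Pr[G']+2\Delta_\nu$. The exceptional event contributes at most $\delta|v|\le\Delta_\nu$.
\end{proof}

We now describe a searcher $S$ for $v$. It will satisfy (B), but it is too expensive for (A) when its weight is small.

Let $N_\nu(j)$ be the sum of $q_{i,\nu}$ over the $\wedge$-items with $i\le j$. We estimate each $q_{i,\nu}$ to within $1/n$. Let $\ell\le r$ be the largest index such that the first $\ell$ items include at most $\mu$ $\wedge$-items and the estimate of $N_\nu(\ell)$ is at most $10L\mu/\nu$ for all prices $\nu\le\mu$. Then
\begin{equation}\label{eq:prefix}
N_\nu(\ell)\le11L\mu/\nu\qquad\text{for all prices }\nu\le\mu .
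\end{equation}
The searcher $S$ goes through $v_1,\dots,v_\ell$ in order.
\begin{itemize}
\item At an $\vee$-item it runs $A_{i,\mu}$. If this certifies $v_i$, then $v$ is certified and $S$ stops.
\item At an $\wedge$-item it runs $A_{i,1},A_{i,2},A_{i,4},\dots,A_{i,\mu}$ until one of them certifies $v_i$. If none does, $S$ gives up.
\end{itemize}
It also gives up if the next test would take its cost above the cap $75\alpha L^3\mu$.

Let $M^\circ$ be the result of scanning the marks $M_1,\dots,M_\ell$ in place of the values of the items, and let $w^\circ=\Pr[M^\circ=1]$. The mark $M_S$ is 1 if $M^\circ=1$ and the cap does not stop $S$. In that case $S$ certifies $v$. Its weight satisfies $w_S\le w^\circ$.

\begin{lemma}\label{lem:scan}
The searcher $S$ satisfies (B) with parameters $25L\epsilon$, $7\kappa$ and $a_{h-1}$.
\end{lemma}

\begin{proof}
\emph{The cap.} Each item costs at most $2\alpha\mu$. Consider the expected remaining cost at the start of some item. The items still to come are independent of the past. A later $\vee$-item is reached only if the remaining $\vee$-items before it have mark 0. By (A), the $\vee$-items therefore cost at most
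\[
\alpha\mu\sum_j(w_j+\delta|v_j|)\prod_{i<j}q_i\le2\alpha\mu,
\]
where $i$ and $j$ range over the remaining $\vee$-items. At an $\wedge$-item, $A_{i,2\nu}$ is run only if $M_{i,\nu}=0$. By~\eqref{eq:prefix}, the $\wedge$-items cost at most
\[
\alpha\mu+\sum_{\nu<\mu}2\alpha\nu N_\nu(\ell)\le\alpha\mu+22\alpha L^2\mu .
\]
The total is at most $25\alpha L^2\mu$. By Lemma~\ref{lem:tail}, the cap stops $S$ with probability at most $\delta$.

\emph{The discarded items.} If $\ell<r$, then $v_{\ell+1}$ is an $\wedge$-item. Let $I$ be the set of $\wedge$-items among the first $\ell+1$, and let $G'$ be the event that $\sigma$ accepts and certifies all of them. If $\ell=r$, let $G'$ be empty. We claim that $\Pr[G']\le\Delta$.

If $|I|>\mu$, then $\sigma$ pays more than $\mu$ on $G'$, so $\Pr[G']\le C/\mu$. Otherwise $N=N_\nu(\ell+1)\ge9L\mu/\nu$ for some $\nu\le\mu$. The number of $i\in I$ with $M_{i,\nu}(y)=0$ is a sum of independent indicators with mean $N$. It is at least $N/2$ except with probability $e^{-N/8}\le\delta$, and on $G'$ it equals $Z$. Lemma~\ref{lem:flips} gives
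\[
\tfrac N2(\Pr[G']-\delta)\le4\epsilon N\Pr[G']+4\Delta_\nu .
\]
Since $\epsilon\le1/40$, it follows that
\[
\Pr[G']\le2\delta+16\Delta_\nu/N\le2\delta+16\Delta/(9L)\le\Delta .
\]

On $G\setminus G'$, the probe certifies an $\vee$-item $v_J$ with $J\le\ell$, together with all the $\wedge$-items before it. Take the least such $J$. Let
\[
X=\Pr[G\setminus G',\ M^\circ(y)=0].
\]
We have $\Pr[G,\,M_S(y)=0]\le X+\Delta+\delta$. So it suffices to show that $X\le25L\epsilon\min\{\Pr[G],1-w^\circ\}+5\Delta$.

\emph{The bound in terms of $\Pr[G]$.} If $M^\circ(y)=0$, then either $M_J(y)=0$, or some $\wedge$-item before $v_J$ has mark 0. For the first possibility, apply (B) to each of the disjoint events $J=j$. This bounds its probability by $\epsilon\Pr[G]+\Delta$. For the second, apply Lemma~\ref{lem:flips} to the $\wedge$-items among the first $\ell$, with $\nu=\mu$ and $N\le11L$. This gives $24L\epsilon\Pr[G]+4\Delta$. So $X\le25L\epsilon\Pr[G]+5\Delta$.

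\emph{The bound in terms of $1-w^\circ$.} First, every probe for $v_i$, with acceptance event $G_i$ and expected cost $C'$, satisfies
\begin{equation}\label{eq:var}
\Pr[G_i,\ M_i(y)=0]\le4\epsilon w_iq_i+2\kappa(C'/\mu+\delta|v_i|).
\end{equation}
If $w_i\ge1/2$, this is immediate from (B). If $w_i<1/2$, substitute $\Pr[G_i]\le w_i+\Pr[G_i,\,M_i(y)=0]$ into (B) and rearrange.

Consider the scan of the marks $M_1(y),\dots,M_\ell(y)$. For an $\wedge$-item, let $H_i$ be the event that the scan reaches $v_i$. For an $\vee$-item, let $H_i$ be the event that the scan reaches $v_i$ and that a scan started at $v_{i+1}$ would return 0. In both cases $H_i$ concerns only the other items.

Suppose $G\setminus G'$ holds and $M^\circ(y)=0$. Either the scan stops at an $\wedge$-item before $v_J$, or it passes $v_J$ and returns 0. In both cases there is an $i\le\ell$ such that $H_i$ holds, $\sigma$ certifies $v_i$, and $M_i(y)=0$. Conditionally on $H_i$, apply (B) to the $\wedge$-items and~\eqref{eq:var} to the $\vee$-items:
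\[
X\le\epsilon\sum_{\wedge\text{-items}}q_i\Pr[H_i]+4\epsilon\sum_{\vee\text{-items}}w_iq_i\Pr[H_i]+2\Delta .
\]
In the first sum, $q_i\Pr[H_i]$ is the probability that the scan stops at $v_i$. So this sum is at most $1-w^\circ$.

In the second sum, $q_i\Pr[H_i]$ is the probability that the scan passes $v_i$ and returns 0. Let $W_i$ be the total weight of the $\vee$-items up to and including $v_i$. The terms with $W_i\le L$ add up to at most $L(1-w^\circ)$. An $\vee$-item with $W_i>L$ is passed with probability at most $e^{-L}\le\delta$, so the other terms add up to at most $\delta|v|$. Hence $X\le5L\epsilon(1-w^\circ)+3\Delta$.
\end{proof}

\subsection{Filtering}

We next reduce the expected cost of a searcher until it is proportional to its weight. This step does not use the structure of the formula.

The \emph{greedy tree} of a smooth function $\psi$ at price $\mu$ is defined as follows. At a node with partial assignment $b$, estimate $\Inf_i(\psi_b)$ to within $1/(2\mu)$ for each free variable $x_i$. If some estimate is at least $3c_i/(2\mu)$, test the first such $x_i$. Otherwise $b$ is a leaf. At a leaf, estimate $\E\psi_b$ to within $\theta/2$. The leaf \emph{passes} if this estimate is at least $3\theta/2$, and \emph{fails} otherwise. Let $\pi(x)$ be the indicator that $x$ reaches a passing leaf.

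Since $c_i\ge1$, a variable tested at $b$ has $c_i\le\mu\Inf_i(\psi_b)$. At a leaf $b$, every free variable has $\Inf_i(\psi_b)\le2c_i/\mu$. Passing leaves have $\E\psi_b\ge\theta$, and failing leaves have $\E\psi_b\le2\theta$.

\begin{lemma}\label{lem:greedy}
The greedy tree of a smooth function $\psi$ has the following properties.
\begin{enumerate}
\item[(a)] Its expected cost is at most $\mu\E\psi/\eta$. Its cost exceeds $3L\mu/\eta$ with probability at most $\delta$.
\item[(b)] $\E\pi\le\ip{\pi}{\psi}/\theta$.
\item[(c)] Suppose a randomized decision tree of expected cost $C$ accepts each $x$ with probability $g(x)$. Then
\[
\ip{g}{1-\pi\psi}\le(1+6\theta)\ip{g}{1-\psi}+2\xi,\qquad\text{where }\xi=\frac{kC}{\theta\mu}+\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x_i$ is free in $b$, then $\Inf_i(\psi_b)=\E[\mathrm{Var}_{x_i}\psi\mid b]$. The nodes at which $x_i$ is tested are reached on disjoint events. So the expected amount spent on $x_i$ is at most $\mu\Inf_i(\psi)$, and~\eqref{eq:total} gives the first claim. The same argument shows that the expected remaining cost at any node $b$ is at most $\mu\E\psi_b/\eta\le\mu/\eta$. Each test costs at most $\mu$, so Lemma~\ref{lem:tail} gives the second claim.

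(b) This holds because passing leaves have $\E\psi_b\ge\theta$.

(c) Fix a failing leaf $b$ of the greedy tree, and fix the coins of the other tree. Restricted to $b$, the other tree has some acceptance probability $\gamma$ and some expected cost $C'$. Its testing probabilities satisfy $\sum_i\rho_i\Inf_i(\psi_b)\le2C'/\mu$. Apply Lemma~\ref{lem:ss} to $\psi_b$, noting that $e^{-\eta k}\le\delta$. By Cauchy--Schwarz,
\[
\E[\psi\cdot1_{\text{accept}}\mid b]\le2\theta\gamma+\sqrt\gamma\Bigl(\sqrt{2kC'/\mu}+\delta\Bigr)\le3\theta\gamma+\frac{kC'}{\theta\mu}+\delta .
\]
Let $Y=\ip{g}{(1-\pi)\psi}$. Averaging over the coins and the failing leaves gives
\[
Y\le3\theta\ip{g}{1-\pi}+\xi\le3\theta\bigl(Y+\ip{g}{1-\psi}\bigr)+\xi .
\]
Hence $Y\le6\theta\ip{g}{1-\psi}+2\xi$. Finally, $\ip{g}{1-\pi\psi}=\ip{g}{1-\psi}+Y$.
\end{proof}

By (a), the cost of the greedy tree is proportional to $\E\psi$. This may be much larger than the mass $\ip\pi\psi$ that passes. When it is, we replace $\psi$ by a smoothed version of $\pi\psi$ and try again. By (c), a cheap competitor loses little through this replacement.

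\begin{lemma}\label{lem:filter}
Let $S$ be a searcher for $v$ whose cost is always at most $\beta\mu$. There is a searcher $A$ for $v$, with mark $M$ and weight $w\le w_S$, that has the following properties.
\begin{enumerate}
\item[(a)] Its cost is always at most $(\beta+3L/\eta)\mu$. Its expected cost is at most $(12L\beta+K/\eta)\mu(w+3\delta)$.
\item[(b)] For every probe and every $a\ge0$, writing $y^{(a)}$ for an $a$-step copy of $x$,
\[
\Pr[G,\,M(y^{(a)})=0]\le4\max_{a'\le a+4L}\Pr[G,\,M_S(y^{(a')})=0]+144L^2k\,(C/\mu+\delta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_0(x)$ be the probability, over the coins of $S$, that $M_S(x)=1$. In round $j=0,1,\dots$, define
\[
\psi_j=T\varphi_j,\qquad\varphi_{j+1}=\pi_j\psi_j,
\]
where $\pi_j$ is the pass indicator of the greedy tree of $\psi_j$. Let $m_j=\E\varphi_j=\E\psi_j$, and let $\tilde m_j$ estimate it to within $\delta/2$. Stop at the first round $t$ with $\tilde m_t\le K(\tilde m_{t+1}+\delta)$. Then
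\begin{equation}\label{eq:stop}
m_t\le K(m_{t+1}+2\delta).
\end{equation}
Every earlier round $j$ has $m_j>Km_{j+1}+\delta/2$, and so $\delta/2<m_j\le K^{-j}$. The number of rounds therefore satisfies
\begin{equation}\label{eq:rounds}
t+1\le\frac{L+1}{\log_2K}+2\le2L .
\end{equation}

On input $x$, the searcher $A$ runs the greedy tree of $\psi_t$ on a $(t+1)$-step copy $x'$ of $x$. It obtains $x'_i$ by testing $x_i$ and simulating the noise. It gives up if the tree would cost more than $3L\mu/\eta$, or if it reaches a failing leaf. Otherwise it runs $S$ on $x$. Its mark is 1 if it runs $S$ and $M_S(x)=1$. Clearly $w\le w_S$, and the worst-case bound in (a) holds.

By induction on $j$, we have $\psi_j\le T^{j+1}\varphi_0$ pointwise. Hence
\[
w+\delta\ge\ip{\varphi_0}{T^{t+1}\pi_t}=\ip{T^{t+1}\varphi_0}{\pi_t}\ge\ip{\psi_t}{\pi_t}=m_{t+1}.
\]
By Lemma~\ref{lem:greedy}(a) and (b), the expected cost of $A$ is at most $\mu m_t/\eta+\beta\mu m_{t+1}/\theta$. Together with~\eqref{eq:stop}, this proves (a).

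For (b), let $g(x)$ be the probability that the probe accepts $x$. For integers $u\ge0$, put
\[
D_j(u)=\ip{T^ug}{1-\varphi_j}.
\]
In particular, $D_0(u)=\Pr[G,\,M_S(y^{(u)})=0]$. The function $T^ug$ is the acceptance probability of a randomized decision tree of expected cost $C$, namely the one that runs the probe on a $u$-step copy of its input. Also, $\ip{T^ug}{1-\psi_j}=D_j(u+1)$. So Lemma~\ref{lem:greedy}(c) gives
\[
D_{j+1}(u)\le(1+6\theta)D_j(u+1)+2\xi .
\]
By~\eqref{eq:rounds} we have $(1+6\theta)^{t+1}\le3$, and therefore
\[
D_{t+1}(u)\le3D_0(u+t+1)+12L\xi .
\]

There are three ways for $M(y^{(a)})$ to be 0.
\begin{itemize}
\item The mark of $S$ is 0. Jointly with $G$, this has probability $D_0(a)$.
\item The greedy tree costs too much. This has probability at most $\delta$.
\item The greedy tree fails. Its input is an $(a+t+1)$-step copy of $x$, and $\varphi_{t+1}\le\pi_t$. So jointly with $G$, this has probability
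\[
\ip{T^{a+t+1}g}{1-\pi_t}\le D_{t+1}(a+t+1)\le3D_0(a+2t+2)+12L\xi .
\]
\end{itemize}
Since $2t+2\le4L$ and $12L\xi+\delta\le144L^2k(C/\mu+\delta)$, this proves (b).
\end{proof}

We can now complete the proof of Proposition~\ref{prop}. Apply Lemma~\ref{lem:filter} to the searcher of Lemma~\ref{lem:scan}, with $\beta=75L^3\alpha_{h-1}$. Since $K/\eta\le\alpha_{h-1}$ and $|v|\ge3$, the result satisfies (A) with $1000L^4\alpha_{h-1}=\alpha_h$. Since $1-w_S\le1-w$, it satisfies (B) with parameters
\[
100L\epsilon_{h-1}=\epsilon_h,\qquad 28\kappa_{h-1}+144L^2k\le\kappa_h,\qquad a_{h-1}-4L=a_h .
\]

\subsection{Computing the estimates}\label{sec:time}

\begin{lemma}\label{lem:time}
A randomized algorithm constructs the searchers of Proposition~\ref{prop}, and succeeds with probability at least $19/20$. Constructing them and running them takes time $n^{O(s\log n/\log K)}$.
\end{lemma}

\begin{proof}
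We need estimates of the numbers $q_{i,\nu}$ and $m_j$. For each greedy tree we also need estimates of $\E(\psi_j)_b$ and $\Inf_i((\psi_j)_b)$, for all partial assignments $b$. There are $3^nn^{O(1)}$ such quantities, and each is needed to accuracy $n^{-O(1)}$.

Given $x$, the mark $M_S(x)$ is a random bit with mean $\varphi_0(x)$. A bit with mean $\psi_j(x)$ is obtained by drawing the bit for $\varphi_j$ at a 1-step copy of $x$. Multiplying it by $\pi_j(x)$ gives a bit with mean $\varphi_{j+1}(x)$. These bits, and the marks of the items, give unbiased estimators for all the means.

For an influence, complete $b$ at random to $x$, and obtain $x'$ by redrawing $x_i$. Draw independent bits $X_1,X_2$ with mean $\psi_j(x)$ and $X_1',X_2'$ with mean $\psi_j(x')$. Then $\frac12(X_1-X_1')(X_2-X_2')$ has expectation $\frac12\E(\psi_j(x)-\psi_j(x'))^2=\Inf_i((\psi_j)_b)$.

All these estimators lie in $[-1,1]$, and each uses a random seed whose distribution does not depend on $b$. We proceed from the leaves of the formula upward, and round by round. Once the objects on which an estimator depends are fixed, we draw and store $n^{O(1)}$ seeds for it. The estimate at $b$ is the average over these stored seeds, and it is computed only when needed. By Hoeffding's inequality and a union bound, all the estimates are accurate simultaneously with probability at least $19/20$. In any case, we stop each filter after the number of rounds allowed by~\eqref{eq:rounds}.

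Evaluating $\pi_j$ at one point takes $n^{O(1)}$ evaluations of $\pi_0,\dots,\pi_{j-1}$ and $M_S$. Running $S$ or evaluating $M_S$ takes $n^{O(1)}$ calls to the searchers and marks of the items. By~\eqref{eq:rounds}, each unit of Strahler number therefore multiplies the time by $n^{O(\log n/\log K)}$.
\end{proof}

\section{Approximation algorithm for read-once formulas}\label{sec:main}

We now return to arbitrary costs.

\begin{theorem}\label{thm:main}
Let $f$ be a read-once formula on $n$ variables with Strahler number $s$, with arbitrary costs and probabilities, and let $2\le K\le n$. There is a randomized algorithm that always determines $f(x)$, has expected cost at most $K(\log n)^{O(s)}\cdot\OPT$, and runs in time $n^{O(s\log n/\log K)}$.
\end{theorem}

\begin{proof}
If $200\kappa_s>n$, use the naive algorithm. Otherwise, first test all variables of cost zero. Let $c_{\min}$ be the least positive cost, and put $B_j=2^jc_{\min}$. The algorithm runs phases $j=0,1,\dots$, and halts as soon as its tests determine $f(x)$. Phase $j$ has three steps.
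\begin{enumerate}
\item Test every variable of cost less than $B_j/n$.
\item Substitute all known values into $f$. Let $f_1$ be obtained by setting every untested variable of cost more than $B_j$ to 0 and simplifying. Let $f_0$ be obtained in the same way from $\neg f$, written as a monotone formula in the complemented variables.
\item Multiply the costs by $n/B_j$, so that those in $f_0$ and $f_1$ lie in $[1,n]$. For each of $f_0$ and $f_1$ that is not constant, construct the searcher at price $\mu^*$ and run it. Stop it if its scaled cost would exceed $\alpha_s\mu^*$.
\end{enumerate}
Both $f_0$ and $f_1$ have Strahler number at most $s$, and certifying either one determines $f(x)$. In the original units, phase $j$ costs at most $\Gamma B_j$, where $\Gamma=1+320\alpha_s\kappa_s$. Once $B_j/n$ exceeds every cost, Step 1 finishes the evaluation. So the number of phases is polynomial in the input length, and the time bound follows from Lemma~\ref{lem:time}.

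Fix an optimal strategy, and let $c^*(x)$ be its cost on $x$. Condition on any history in which the algorithm reaches Step 2 of phase $j$. The untested variables still have their original distribution.

Simulate the optimal strategy, using known values where possible, and accept if it finishes with value 1 and $c^*(x)\le B_j$. The simulation can be stopped before the strategy's cost exceeds $B_j$, so it never tests a variable of cost more than $B_j$. Variables that have dropped out of $f_1$ can be treated as private coins. Thus the simulation is a probe for $f_1$ of scaled cost at most $n$. If $f_1$ is constant, it is 0 and the probe never accepts. Otherwise, suppose the construction succeeded. By (B) with no noise, the probability that the probe accepts while our searcher fails to certify $f_1$ is at most
\[
\epsilon_s+\kappa_s\Bigl(\frac n{\mu^*}+2n\delta\Bigr)\le\frac1{40}+\frac1{80}+\frac1{80}=\frac1{20}.
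\]
The same holds for $f_0$. Including the two chances that a construction fails, the conditional probability that $c^*(x)\le B_j$ and the phase does not finish is at most $1/5$.

Let $u_j$ be the probability that the algorithm is unfinished after phase $j$. Let $u_{-1}$ be the probability that it is unfinished after the free tests. We have shown that
\[
u_j\le\Pr[c^*>B_j]+u_{j-1}/5\qquad(j\ge0).
\]
Also $u_{-1}\le\Pr[c^*>B_{-1}]$, because if the free variables do not determine $f(x)$, every strategy pays at least $c_{\min}$. The sum $U=\sum_{j\ge-1}B_ju_j$ is finite, and
\[
U\le\sum_{j\ge-1}B_j\Pr[c^*>B_j]+\tfrac25U\le2\,\OPT+\tfrac25U .
\]
The expected cost of the algorithm is therefore at most
\[
\sum_{j\ge0}\Gamma B_ju_{j-1}=2\Gamma U\le\tfrac{20}3\,\Gamma\cdot\OPT=K(\log n)^{O(s)}\cdot\OPT .
\]
\end{proof}

Taking $K=2$, and recalling that $s$ is at most the depth, gives the following.

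\begin{corollary}
For every fixed $d$, the SBFE problem for read-once formulas of depth at most $d$, or of Strahler number at most $d$, has a polylogarithmic approximation in time $n^{O(\log n)}$. For depth or Strahler number $o(\log n/\log\log n)$, it has an $n^{o(1)}$-approximation in quasi-polynomial time.
\end{corollary}

For fixed $s$ and $\epsilon>0$, taking $K=n^{\epsilon/2}$ gives the factor $O(n^\epsilon)$ in polynomial time. All these bounds also apply to testing whether the terminals of a series-parallel network with random edges are connected, since this is the same problem~\cite{gaps}.

We do not know whether a polylogarithmic factor can be achieved in polynomial time. The superpolynomial time comes from evaluating each round of the filter through the earlier rounds. We also do not know whether a factor $n^{o(1)}$ is possible for all read-once formulas. Our filter needs a noise rate at which the formula is stable, and for a complete binary tree this rate can be polynomially small.

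\end{document}
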